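# A Weyl law for polynomial Galerkin methods, and the proportion of reliable eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial spectral method on an interval computes about $2/\pi$ of its eigenvalues accurately, and values in higher dimensions have been proposed on numerical grounds. We determine this proportion for elliptic problems of any order and dimension, with variable coefficients and Lipschitz cells. It follows from a Weyl law for the Galerkin spectrum as the degree tends to infinity. For the Laplacian on polyhedra we also obtain error bounds up to the sharp threshold. On tetrahedra the proportion is at most $2\sqrt2/(3\pi^2)\approx9.55\%$, less than half the value previously reported.

## 1. Introduction

We determine how many of the eigenvalues computed by a Galerkin method of high polynomial degree are accurate. The problems considered have the weak form
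$$
a(u,v):=\int_\Omega A\nabla^m u\cdot\overline{\nabla^m v}\,dx=\lambda\int_\Omega\rho\,u\bar v\,dx=:\lambda\, b(u,v)\qquad(v\in V).\tag{1.1}
$$
Here $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain, $m\ge1$, and $V$ is a closed space with $H^m_0(\Omega)\subset V\subset H^m(\Omega)$. The vector $\nabla^mu\in\mathbb C^{d^m}$ lists the derivatives of order $m$.

The domain is partitioned, up to a null set, into a finite family $\mathcal T$ of Lipschitz domains, called cells. On the closure of each cell, $A$ is a continuous, real symmetric, positive definite matrix, and $\rho$ is continuous and positive.

We write the eigenvalues in increasing order as $\lambda_n=k_n^{2m}$, and put
$$
\Lambda(x,\xi)=\left\{A(x)\xi^{\otimes m}\cdot\xi^{\otimes m}/\rho(x)\right\}^{1/(2m)}.
$$
Thus $\Lambda=|\xi|$ for the Laplacian and the biharmonic operator. Weyl's law [7] states that
$$
N(k):=\#\{n:k_n\le k\}\sim wk^d,\qquad w=(2\pi)^{-d}\,|\{(x,\xi):x\in\Omega,\ \Lambda(x,\xi)\le1\}|.\tag{1.2}
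$$

Fix $q\in[1,\infty]$, and let $\mathcal P_p$ be the complex span of the monomials $x^\alpha$ with $\|\alpha\|_q\le p$. The choices $q=1,\infty,2$ give total degree, tensor product degree, and Trefethen's Euclidean degree [18]. Let $X_p$ consist of the functions that agree on each cell with an element of $\mathcal P_p$. Set
$$
V_p=V\cap X_p,\qquad D_p=\dim V_p.
$$
Restricting (1.1) to $V_p$ gives the Ritz values $\lambda_{n,p}=k_{n,p}^{2m}$ ($1\le n\le D_p$), again in increasing order, and we put $N_p(k)=\#\{n:k_{n,p}\le k\}$. One cell gives a spectral method, and several give the $p$-version of the finite element method.

By the min-max principle $\lambda_{n,p}\ge\lambda_n$, and $\lambda_{n,p}$ is nonincreasing in $p$. The question is for which $n$ the two values are close.

For $-u''=\lambda u$ on an interval, Weideman and Trefethen [20] found that a proportion $2/\pi$ of the eigenvalues of a spectral method is accurate, and Vandeven [19] analysed the Legendre case. This corresponds to the rule of $\pi$ points per wavelength [11], which also appears in Ainsworth's dispersion analysis of tensor product elements [1].

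Zhang [21] raised the general question of how many numerical eigenvalues can be trusted. He showed that for finite elements of fixed degree the proportion tends to zero. For spectral methods he called an eigenvalue trustworthy if its relative error is $O(1/p)$, and he computed a proportion of about $(2/\pi)^2$ on the square. With the same criterion, Jia, Li and Zhang [13] reported $\frac34(2/\pi)^3\approx19.35\%$ on tetrahedra.

The question matters whenever thousands of eigenvalues are needed, as in [3]. Limiting spectral distributions are available for fixed degree under mesh refinement; see [6] and its references. We know of no earlier determination of the distribution, or of the proportion, for growing degree on general cells or with variable coefficients.

We attach to each point $x$ of a cell a convex body $\mathcal C_x$ of admissible frequencies, and prove that
$$
\lim_{p\to\infty}p^{-d}N_p(tp)=W(t):=(2\pi)^{-d}\int_\Omega|\{\xi\in\mathcal C_x:\Lambda(x,\xi)\le t\}|\,dx.\tag{1.3}
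$$
This determines the reliable proportion $\kappa$. For the Laplacian with total degree and convex cells of largest diameter $h$,
$$
\kappa=\frac{d!\,\omega_d\,|\Omega|}{\#\mathcal T\,(\pi h)^d},\tag{1.4}
$$
where $\omega_d$ is the volume of the unit ball. For convex polyhedral cells this is also the proportion under Zhang's criterion. In particular, the value reported in [13] is not the limiting proportion for any tetrahedron.

Several ingredients are classical. The sets $\mathcal C_x$ are closely related to the convex bodies in multivariate Bernstein inequalities [4, 5, 8], and to the scaling limits of Kroó and Lubinsky [14] on the ball and simplex. Formula (1.3) is a limit theorem of Szegő type (compare [15]), and we derive it by the coherent state method of Berezin and Lieb [16, Chap. 12]. Our error bounds use wave propagation to localize functions of the Laplacian, as in [9].

In Section 2 we show that $\mathcal C_x$ decides which wave packets can be represented by polynomials. Section 3 contains the proof of (1.3) and the determination of $\kappa$, and Section 4 gives the error bounds. In Section 5 we treat simplicial meshes of arbitrary size and cubes, and compare with the earlier computations. The sets $\mathcal C_x$ needed there are evaluated in Appendix A.

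## 2. Frequency sets and wave packets

Throughout this section $K$ is a bounded Lipschitz domain and $x\in K$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(K)$, and
$$
\|u\|_{m,p}^2=\sum_{j=0}^mp^{-2j}\|\nabla^ju\|^2 .
$$
The letters $C$ and $c$ denote positive constants independent of $p$.

**Definition 2.1.** The set $\mathcal C_x$ is the closed convex hull of the vectors $n^{-1}\operatorname{Im}\nabla g(x)$, where
$$
n\ge1,\qquad g\in\mathcal P_n,\qquad |g|\le1\ \text{on }K,\qquad g(x)=1.\tag{2.1}
$$

For such $g$ the gradient at $x$ is purely imaginary, since $|g|$ has an interior maximum there. The set $\mathcal C_x$ is symmetric and contains $0$. It is bounded, by Bernstein's inequality on segments centred at $x$.

The spaces $\mathcal P_n$ are translation invariant and satisfy $\mathcal P_n\mathcal P_{n'}\subset\mathcal P_{n+n'}$. Moreover, $\mathcal P_n$ lies between the spaces of total degrees $n$ and $dn$. We shall need the growth estimate
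$$
|f(y)|\le Cn^Ce^{Cn\sqrt r}\|f\|\qquad(f\in\mathcal P_n,\ \operatorname{dist}(y,K)\le r\le1).\tag{2.2}
$$
To prove it, note that each point of $\bar K$ lies in a parallelepiped contained in $\bar K$ and congruent to a fixed one. Expand $f$ there in products of Legendre polynomials. The Legendre polynomial of degree $j$ is at most $e^{C'j\sqrt r}$ in modulus on $[-1-Cr,1+Cr]$, so (2.2) follows from the Cauchy–Schwarz inequality.

Next, fix a real $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi^2=1$, and define
$$
\ell=p^{-2/3},\qquad\varphi_x(y)=\ell^{-d/2}\varphi\Big(\frac{y-x}{\ell}\Big),\qquad e_{x,\xi}(y)=\varphi_x(y)e^{ip\xi\cdot(y-x)}.
$$
The exponent is chosen so that $p\ell\to\infty$ and $p\ell^2\to0$. For $u\in L^2(K)$, Parseval's identity gives
$$
\Big(\frac p{2\pi}\Big)^d\int_{\mathbb R^d}\int_{\mathbb R^d}|(u,e_{x,\xi})|^2\,d\xi\,dx=\|u\|^2.\tag{2.3}
$$

By Jackson's theorem in the form of [2], for every $M\ge m$, any $u\in C_c^\infty(K)$ lies within $C_Mn^{m-M}\|u\|_{C^{M+1}}$, in $C^m(\bar K)$, of a polynomial of total degree at most $n$. Taking $n=\lfloor p^{3/4}\rfloor$ and $M$ large, we obtain polynomials $\varpi_p$ with
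$$
\deg\varpi_p\le p^{3/4},\qquad\|\varpi_p-\varphi_x\|_{C^m(\bar K)}\to0.\tag{2.4}
$$

### 2.1. Approximation of wave packets

**Lemma 2.2.** *If $\xi$ is interior to $\mathcal C_x$, there are $f_p\in\mathcal P_p$ with $\|f_p-e_{x,\xi}\|_{m,p}\to0$.*

*Proof.* For some $s<1$ the point $\xi/s$ is also interior. It therefore lies in the convex hull of the vectors in Definition 2.1. Hence $\xi$ is a finite sum
$$
\xi=\sum_l\theta_ln_l^{-1}\operatorname{Im}\nabla g_l(x),\qquad\theta_l>0,\qquad\sum_l\theta_l=s,
$$
where each pair $g_l,n_l$ satisfies (2.1). Put $G_p=\prod_lg_l^{\lfloor\theta_lp/n_l\rfloor}$. This belongs to $\mathcal P_{\lfloor sp\rfloor}$, and $|\nabla^jG_p|\le Cp^j$ on $K$ for $j\le m$.

Near $x$ we have $G_p=\exp\{ip\xi\cdot(y-x)+R_p(y)\}$, where $R_p(x)=0$, $\nabla R_p(x)=O(1)$, and all higher derivatives of $R_p$ are $O(p)$. On $B(x,\ell)$ it follows that $R_p=O(p\ell^2)$ and $\nabla R_p=O(p\ell)$. Thus $p^{-j}\nabla^jR_p\to0$ uniformly there for $0\le j\le m$, and so
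$$
\|\varphi_xG_p-e_{x,\xi}\|_{m,p}\to0.
$$
By (2.4), $f_p=\varpi_pG_p$ has the required properties for large $p$. ∎

The converse is proved by moving to a point of maximum modulus.

**Lemma 2.3.** *Suppose that, along a sequence $p\to\infty$, there are $f_p\in\mathcal P_{n_p}$ with $n_p/p\to1$, $\|f_p\|\le C$ and $|(f_p,e_{x,\xi})|\ge c$. Then $\xi\in\mathcal C_x$.*

*Proof.* By translation invariance,
$$
g(y)=\int f_p(y+z)\varphi_0(z)e^{-ip\xi\cdot z}\,dz
$$
belongs to $\mathcal P_{n_p}$, and $|g(x)|\ge c$. Write $g=e^{ip\xi\cdot y}G$, so that
$$
G(y)=\int f_p(z)\varphi_y(z)e^{-ip\xi\cdot z}\,dz.
$$
Choose $r_0$ with $B(x,2r_0)\subset K$. For large $p$ the Cauchy–Schwarz inequality gives
$$
|G|\le C,\qquad|\nabla G|\le C/\ell\qquad\text{on }B(x,r_0).\tag{2.5}
$$

Fix $\epsilon>0$, let $L=1+\operatorname{diam}K$, and put
$$
\chi(y)=(1-|y-x|^2/L^2)^{\lceil\epsilon p\rceil}.
$$
For $r<\frac12$ let $U=\{y:\operatorname{dist}(y,K)\le r\}$. On $U$ we have $0<\chi\le\exp(-\epsilon p|y-x|^2/L^2)$. Also $|g|\le Cp^Ce^{Cp\sqrt r}$ there for large $p$, by (2.2). Fix $r$ so small that $C\sqrt r<\epsilon r_0^2/L^2$. Then $\chi g\to0$ uniformly on $U\setminus B(x,r_0)$.

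The maximum of $|\chi g|$ on $U$, which is at least $c$, is therefore attained at some $y_p\in B(x,r_0)$. It follows that $|G(y_p)|\ge c$ and, by (2.5), that $\chi(y_p)\ge c/C$. The latter inequality forces $y_p\to x$. Hence, for large $p$,
$$
\tilde g(y)=\frac{(\chi g)(y+y_p-x)}{(\chi g)(y_p)}
$$
satisfies (2.1) with $n=n_p+2\lceil\epsilon p\rceil$. Since $\chi$ is real,
$$
\operatorname{Im}\nabla\tilde g(x)=p\xi+\operatorname{Im}\frac{\nabla G(y_p)}{G(y_p)}=p\xi+O(p^{2/3}).
$$
Thus $\xi/(1+2\epsilon)\in\mathcal C_x$. We conclude by letting $\epsilon\to0$. ∎

**Remark 1.** Let $\delta_p(x,\xi)$ be the norm of the $L^2(K)$ projection of $e_{x,\xi}$ onto $\mathcal P_p$. The lemmas show that $\delta_p\to1$ in the interior of $\mathcal C_x$ and $\delta_p\to0$ outside $\mathcal C_x$. The Borel set $\{\limsup\delta_p>0\}$ thus has sections differing from $\mathcal C_x$ by null sets. This justifies the integrations over $\mathcal C_x$ below.

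### 2.2. Explicit frequency sets

The following is proved in Appendix A. The ellipsoid in (c) is familiar from Baran's Bernstein inequality for the simplex [4, 8].

**Proposition 2.4.**

*(a) Let $h=\operatorname{diam}K$. Then $\mathcal C_x$ contains the ball $|\xi|\le2/h$. If $K$ is convex, $q=1$ and $t>2/h$, then for all $x$ in some nonempty open set, $\mathcal C_x$ does not contain the ball $|\xi|\le t$.*

*(b) If $K=(-1,1)^d$, then*
$$
\mathcal C_x=\Big\{\xi:\Big\|\Big(\xi_j\sqrt{1-x_j^2}\Big)_{j=1}^d\Big\|_q\le1\Big\}.
$$

*(c) Let $q=1$, and let $K$ be a simplex with vertices $v_j$ and barycentric coordinates $\beta_j$. Then $\mathcal C_x=\{\xi:\sigma_x(\xi)\le1\}$, where*
$$
\sigma_x(\xi)^2=\sum_{j=0}^d\beta_j(x)\{\xi\cdot(v_j-x)\}^2.\tag{2.6}
$$

## 3. Distribution of the Ritz values

Our goals in this section are Theorems 3.3 and 3.4. We start with a single cell $K$ and no boundary conditions.

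Let $u_j$ be $b$-orthonormal eigenfunctions of $a$ on $\mathcal P_p$, the integrals being taken over $K$. Denote the eigenvalues by $p^{2m}\mu_j$, and for $\tau>0$ put
$$
S_p(\tau)=\Big(\frac{2\pi}p\Big)^d\sum_j(\tau-\mu_j)_+,\qquad S(\tau)=\int_K\int_{\mathcal C_x}(\tau-\Lambda^{2m})_+\,d\xi\,dx.
$$

**Proposition 3.1.** *For each $\tau>0$, $S_p(\tau)\to S(\tau)$.*

*Proof.* We first bound $S_p$ from below. The functions $\rho^{1/2}u_j$ are orthonormal in $L^2(K)$, so
$$
Q_p(v)=\sum_j(\tau-\mu_j)_+|(v,\rho^{1/2}u_j)|^2
$$
is a nonnegative quadratic form of norm at most $\tau$. For $f\in\mathcal P_p$,
$$
\tau b(f,f)-p^{-2m}a(f,f)\le Q_p(\rho^{1/2}f).
$$
Let $\xi$ be interior to $\mathcal C_x$, and take $f=f_p$ from Lemma 2.2. The left side tends to $\rho(x)\{\tau-\Lambda(x,\xi)^{2m}\}$, while $\|\rho^{1/2}f_p-\rho(x)^{1/2}e_{x,\xi}\|\to0$. Therefore
$$
\liminf Q_p(e_{x,\xi})\ge(\tau-\Lambda(x,\xi)^{2m})_+.
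$$
By (2.3), $S_p(\tau)=\iint Q_p(e_{x,\xi})\,d\xi\,dx$. Fatou's lemma now gives $\liminf S_p\ge S$.

For the upper bound let $J=\{j:\mu_j<\tau\}$. We have $\#J\le Cp^d$, and the interpolation inequality for intermediate derivatives gives $\|u_j\|_{m,p}\le C$ for $j\in J$. Write $\tau-\mu_j=\int_KE_j$, where
$$
E_j=\tau\rho|u_j|^2-p^{-2m}A\nabla^mu_j\cdot\overline{\nabla^mu_j}.
$$
Let $K_r=\{x\in K:\operatorname{dist}(x,\partial K)>r\}$ and $\chi(y)=\int_{K_r}\varphi_x(y)^2dx$. When $\ell<r$ we have $0\le\chi\le1$, and $\chi=1$ on $K_{2r}$. Hence
$$
\int_K(1-\chi)E_j\le C\int_{K\setminus K_{2r}}|u_j|^2.\tag{3.1}
$$

In $\int\chi E_j=\int_{K_r}\int\varphi_x^2E_j\,dy\,dx$ we freeze $A$ and $\rho$ at $x$, and replace $\varphi_x\nabla^mu_j$ by $\nabla^m(\varphi_xu_j)$. The first change costs $o(1)$, by uniform continuity. The second costs $O(1/(p\ell))$, because by Leibniz's rule
$$
\int_{K_r}p^{-2m}\|\nabla^m(\varphi_xu_j)-\varphi_x\nabla^mu_j\|^2dx\le C(p\ell)^{-2}\|u_j\|_{m,p}^2.
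$$
Parseval's identity then gives, uniformly for $j\in J$,
$$
\int_K\chi E_j=\Big(\frac p{2\pi}\Big)^d\int_{K_r}\int_{\mathbb R^d}(\tau-\Lambda^{2m})\,\rho(x)|(u_j,e_{x,\xi})|^2\,d\xi\,dx+o(1).\tag{3.2}
$$

By Bessel's inequality, uniformly for $x\in K_r$ and $\xi\in\mathbb R^d$,
$$
\rho(x)\sum_j|(u_j,e_{x,\xi})|^2\le\rho(x)\|\rho^{-1/2}e_{x,\xi}\|^2=1+o(1).
$$
The same sum is at most $C\delta_p(x,\xi)^2$, so it tends to zero when $\xi\notin\mathcal C_x$. We add (3.1) and (3.2) over $J$ and replace $\tau-\Lambda^{2m}$ by its positive part. Dominated convergence yields
$$
\limsup S_p\le S+C\limsup p^{-d}\sum_{j\in J}\int_{K\setminus K_{2r}}|u_j|^2.\tag{3.3}
$$

It remains to estimate the boundary layer. Let $\mathsf E$ be an extension operator from $K$ to $\mathbb R^d$ that is bounded in both $L^2$ and $H^1$ [17, Chap. VI]. Let $\eta$ be a mollifier of width $\epsilon/p$. Then $\|u_j-\eta*\mathsf Eu_j\|\le C\epsilon$ for $j\in J$.

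For each $y$, the functional $u\mapsto(\eta*\mathsf Eu)(y)$ has norm at most $C(p/\epsilon)^{d/2}$ on $L^2(K)$. Bessel's inequality therefore gives
$$
\sum_j|(\eta*\mathsf Eu_j)(y)|^2\le C(p/\epsilon)^d.
$$
The last term in (3.3) is thus at most $C(\epsilon^2+\epsilon^{-d}|K\setminus K_{2r}|)$. We let $r\to0$ and then $\epsilon\to0$. ∎

We now return to the partition $\mathcal T$, with $\mathcal C_x$ computed in the cell containing $x$. The boundary and interface conditions enter only through the following assumption.

**Hypothesis 3.2.** $\dim X_p-D_p=o(p^d)$.

Under this hypothesis,
$$
D_p\sim\nu p^d,\qquad\nu=\#\mathcal T\,\big|\{\alpha\in[0,\infty)^d:\|\alpha\|_q\le1\}\big|.
$$

**Remark 2.** The hypothesis is trivial for one cell with $V=H^m(\Omega)$. It holds for every $V$ if each $\partial K$ lies in the zero set of a nonzero polynomial $r_K$, as for polyhedra and balls. Indeed, $r_K^mf\in H^m_0(K)$ for every polynomial $f$, and so
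$$
\dim X_p-D_p\le\dim X_p-\dim X_{p-C}=O(p^{d-1}).\tag{3.4}
$$

**Theorem 3.3.** *Under Hypothesis 3.2, the limit (1.3) holds for every $t>0$.*

*Proof.* On one cell the functions $S_p$ are convex, with right derivatives $(2\pi/p)^d\#\{j:\mu_j\le\tau\}$. Their limit $S$ is continuously differentiable, since the level sets of $\Lambda$ are null. Hence these derivatives converge to
$$
S'(\tau)=\int_K|\{\xi\in\mathcal C_x:\Lambda^{2m}\le\tau\}|\,dx.
$$
Taking $\tau=t^{2m}$ and adding over the cells gives (1.3) for the space $X_p$. By the min-max principle, passing to $V_p$ changes the counting function by at most $\dim X_p-D_p$. ∎

The function $W$ is continuous, nondecreasing and bounded by $\nu$. Since $\mathcal C_x$ is convex and contains $0$, the quotient $W(t)/t^d$ is nonincreasing, and it is at most $w$.

The set $\mathcal C_x$ is closed, and $\{\xi:\Lambda(x,\xi)\le t\}$ is the closure of its interior. Hence $W(t)=wt^d$ if and only if
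$$
\{\xi:\Lambda(x,\xi)\le t\}\subset\mathcal C_x\quad\text{for almost every }x\in\Omega.\tag{3.5}
$$
By Proposition 2.4(a) this holds for small $t$, and it fails for large $t$ because $W$ is bounded. Let $t_*$ be the largest $t$ for which it holds, and define
$$
\kappa=wt_*^d/\nu.\tag{3.6}
$$

**Theorem 3.4.** *Assume Hypothesis 3.2, and let $\epsilon>0$.*

*(i) There is $n_0$ such that $\lambda_n\le\lambda_{n,p}\le(1+\epsilon)\lambda_n$ whenever $n_0\le n\le(\kappa-\epsilon)D_p$.*

*(ii) There are $c>0$ and $p_0$ such that $\lambda_{n,p}\ge(1+c)\lambda_n$ whenever $p\ge p_0$ and $(\kappa+\epsilon)D_p\le n\le D_p$.*

*If $q=1$, $\Lambda=|\xi|$, and the cells are convex with largest diameter $h$, then $t_*=2/h$ and $\kappa$ is given by (1.4).*

*Proof.* For (i) we may assume $\epsilon<\kappa$. Let $p(n)$ be the least $p$ with $n\le(\kappa-\epsilon)D_p$, and define $t'<t_*$ by $wt'^d=(\kappa-\epsilon)\nu$. By (1.2), $k_n\sim t'p(n)$.

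For any $t\in(t',t_*)$, Theorem 3.3 gives $N_{p(n)}(tp(n))>n$ for large $n$. Hence $k_{n,p(n)}\sim k_n$. Monotonicity in $p$ completes the proof of (i).

If (ii) fails, there are sequences with $p\to\infty$, $n/D_p\to s>\kappa$ and $k_{n,p}/k_n\to1$. Then $k_{n,p}/p\to t$, where $wt^d=s\nu$, so that $t>t_*$. From $n\le N_p(k_{n,p})$ we obtain $s\nu\le W(t)<wt^d$, a contradiction.

The last assertion follows from Proposition 2.4(a), together with $w=(2\pi)^{-d}\omega_d|\Omega|$ and $\nu=\#\mathcal T/d!$. ∎

**Remark 3.** Part (ii) shows that no relative tolerance tending to zero can be met by a proportion larger than $\kappa$. Part (i) gives no rate. We supply one next for the Laplacian on polyhedra.

## 4. Error bounds below the threshold

In this section $m=1$, $A=I$, $\rho=1$, and $V$ is $H^1_0(\Omega)$ or $H^1(\Omega)$. The cells are polyhedral with largest diameter $h$, and $\Omega$ may have reentrant corners. Norms are now taken over $\Omega$, with derivatives computed cell by cell. The result is Theorem 4.3, for which we need two lemmas.

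**Lemma 4.1.** *Let $0<\theta<1$. If $v\in L^2(\mathbb R^d)$ has Fourier transform supported in $|\xi|\le2\theta p/h$, then on every cell*
$$
\inf_{f\in\mathcal P_p}\|v-f\|_{H^1(K)}\le Ce^{-cp}\|v\|_{L^2(\mathbb R^d)}.
$$

*Proof.* On $K$, the function $e^{i\xi\cdot y}$ is a unimodular multiple of $e^{izs(y)}$. Here $s$ is affine, $|s|\le1$, $|\nabla s|=2/h$, and $z=|\xi|h/2\le\theta p$.

By Cauchy's estimate, the $j$th Chebyshev coefficient of $e^{izs}$ is at most $2e^{z\sinh\alpha-j\alpha}$ in modulus, for every $\alpha>0$. Choose $\alpha$ with $\theta\sinh\alpha<\alpha$. Since $|T_j'|\le j^2$, truncation at degree $p$ has error $O(e^{-cp})$ in $C^1(\bar K)$. Now integrate against $\hat v$, using $\|\hat v\|_{L^1}\le Cp^{d/2}\|v\|_{L^2}$. ∎

Let $L$ be the Dirichlet or Neumann Laplacian, with real orthonormal eigenfunctions $\phi_n$. Given $\epsilon>0$, fix an even $\psi\in C_c^\infty(-1-\epsilon,1+\epsilon)$ equal to $1$ on $[-1,1]$.

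**Lemma 4.2.** *For $k\ge1$ there is a linear map $G:L^2(\Omega)\to L^2(\mathbb R^d)$, bounded uniformly in $k$, with the following properties. Each $Gu$ has Fourier transform supported in $|\xi|\le(1+\epsilon)k$, and*
$$
\|\psi(\sqrt L/k)-G\|_{\rm HS}^2\le Ck^{d-2}.\tag{4.1}
$$
*Here the Hilbert–Schmidt norm is taken from $L^2(\Omega)$ to $H^1(\Omega)$ equipped with $\|\cdot\|_{1,k}$.*

*Proof.* The boundary of $\Omega$ lies in finitely many hyperplanes. Let $Z$ be the union of their pairwise intersections, and put $R=R(y)=c\min\{1,\operatorname{dist}(y,Z)\}$. For small $c$, the ball $B(y,3R)$ meets at most one of the hyperplanes.

Thus for $y\in\Omega\setminus Z$ there are two cases. Either $B(y,R)\subset\Omega$, or $\Omega$ coincides in $B(y,3R)$ with a half-space. In the second case, the mirror image $y^*$ of $y$ in its boundary satisfies $|y-y^*|<2R$.

For an even Schwartz function $F$, let $F_y$ be the kernel of $F(\sqrt L/k)$ with source $y$. Let $F^0$ be the convolution kernel of $F(\sqrt{-\Delta}/k)$ on $\mathbb R^d$, and put
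$$
F_y^\sharp(x)=F^0(x-y)\mp F^0(x-y^*).
$$
The upper sign is for Dirichlet conditions, and the second term is omitted in the first case.

If $\hat F$ is supported in $[-kR/2,kR/2]$, then $F_y=F_y^\sharp$ on $\Omega$. Indeed, $F(\sqrt L/k)$ is then a superposition of the operators $\cos(t\sqrt L)$ with $|t|\le R/2$. For these times, the wave starting near $y$ is given by the method of images.

The heat kernel of $L$ is at most $Cs^{-d/2}$ for times $0<s\le1$ [10, Sect. 2.4]. Hence $\sum_{k_n\le\mu}\phi_n(y)^2\le C\mu^d$ for $\mu\ge1$. From this bound, and from Parseval's identity for $F^0$, we obtain
$$
|F(s)|\le\delta(1+|s|)^{-d-2}\quad\Longrightarrow\quad\|F_y\|_{1,k}^2+\|F_y^\sharp\|_{1,k}^2\le C\delta^2k^d.\tag{4.2}
$$

Suppose $kR\ge1$. Multiply $\hat\psi(s)$ by $\beta(s/(kR))$, where $\beta$ is an even smooth cutoff supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. This splits $\psi$ into a part with $F_y=F_y^\sharp$ and a remainder satisfying (4.2) with $\delta=C(kR)^{-2}$. If $kR<1$, apply (4.2) to $\psi$ itself. In both cases,
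$$
\|\psi_y-\psi_y^\sharp\|_{1,k}^2\le Ck^d(1+kR(y))^{-4}.
$$

Define $Gu=\int_\Omega\psi_y^\sharp\,u(y)\,dy$. Since $Z$ is empty or has codimension two, integration in $y$ gives (4.1). Finally $Gu=\psi^0*\tilde u$, where $\tilde u$ is the sum of $u$ and finitely many signed reflections of restrictions of $u$. The other assertions follow from this representation. ∎

**Theorem 4.3.** *For each $\theta\in(0,1)$ there are $C$ and $p_0$ such that, if $p\ge p_0$ and $k_n\le2\theta p/h$, then $n\le D_p$ and*
$$
k_n\le k_{n,p}\le k_n+C.
$$

*Proof.* Choose $\epsilon>0$ and $\theta'<1$ with $(1+\epsilon)\theta<\theta'$. For large $k$ put
$$
p(k)=\lceil(1+\epsilon)kh/(2\theta')\rceil,\qquad E=\operatorname{span}\{\phi_n:k_n\le k\}.
$$
Let $Pu\in X_{p(k)}$ be the cellwise $H^1$ projection of $Gu$. By Lemma 4.1, $\|Gu-Pu\|_{1,k}\le Ce^{-ck}\|u\|$.

On $E$ the operator $\psi(\sqrt L/k)$ is the identity. By (4.1), at most $Ck^{d-1}$ singular values of $\psi(\sqrt L/k)-G$ exceed $k^{-1/2}$. Together with (3.4), this gives a subspace $E'\subset E$ of codimension at most $C_1k^{d-1}$ on which
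$$
Pu\in V_{p(k)},\qquad\|u-Pu\|_{1,k}\le2k^{-1/2}\|u\|.
$$

Let $u\in E'$ and $v=Pu$. For $k\ge16$ we have $\|v\|\ge\frac12\|u\|$, so $P$ is injective on $E'$. Split $v$ into its components in $E$ and $E^\perp$. They are orthogonal for both $a$ and $b$, and the second is also the component of $v-u$ in $E^\perp$. Therefore
$$
a(v,v)\le k^2\|v\|^2+a(v-u,v-u)\le(k^2+16k)\|v\|^2.
$$
By the min-max principle,
$$
N_p(k+8)\ge N(k)-C_1k^{d-1}\qquad(p\ge p(k)).\tag{4.3}
$$

To recover the lost eigenvalues we use the interior Weyl law [12]. For a fixed ball $B$ with $\bar B\subset\Omega$, it states that
$$
\sum_{k_n\le k}\int_B\phi_n^2=(2\pi)^{-d}\omega_d|B|k^d+O(k^{d-1}).
$$
Since $\int_B\phi_n^2\le1$, it follows that
$$
N(k+M)-N(k)\ge(c_2M-C_2)k^{d-1}\qquad(k\ge M\ge1),
$$
with constants independent of $M$. Fix $M$ so that $c_2M-C_2\ge2^{d-1}C_1$. Then (4.3) gives, for some $k_0$,
$$
N_p(k+M+8)\ge N(k)\qquad(k\ge k_0,\ p\ge p(k+M)).
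$$
Take $k=\max(k_n,k_0)$. If $k_n\le2\theta p/h$ and $p$ is large, then $p\ge p(k+M)$, because $(1+\epsilon)\theta<\theta'$. Hence $k_{n,p}\le k_n+k_0+M+8$. ∎

**Remark 4.** Let $q=1$, and let the polyhedral cells be convex. Theorem 4.3 and (1.2) give
$$
\lambda_{n,p}/\lambda_n-1=O(1/p)\quad\text{uniformly for}\quad\epsilon D_p\le n\le(\kappa-\epsilon)D_p.
$$
With Theorem 3.4(ii), this shows that (1.4) is exactly the limiting proportion under Zhang's criterion.

## 5. Simplices and cubes

On simplices the law (1.3) is explicit. It also holds uniformly in the mesh, and so covers the $hp$-version.

**Theorem 5.1.** *Let $q=1$, and let $A$ and $\rho$ be continuous on $\bar\Omega$. Consider all partitions of $\Omega$ into simplices whose ratios of diameter to inradius are bounded by a fixed constant. There is a sequence $\epsilon_p\to0$, independent of the partition, such that for all large $p$ and all $k>0$,*
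$$
\Big|N_p(k)-(2\pi)^{-d}\int_\Omega|\{\xi:\sigma_x(\xi)\le p,\ \Lambda(x,\xi)\le k\}|\,dx\Big|\le\epsilon_pD_p.
$$

*Proof.* On the standard simplex, the quadratic form (2.6) has determinant $\beta_0\cdots\beta_d$. Dirichlet's integral and the duplication formula give
$$
W(\infty)=\frac{\omega_d}{(2\pi)^d}\,\frac{\pi^{(d+1)/2}}{\Gamma(\frac{d+1}2)}=\frac1{d!}=\lim p^{-d}\dim\mathcal P_p.
$$
The functions in (1.3) are monotone and $W$ is continuous. For a fixed pair of coefficients on this simplex, the convergence is therefore uniform in $t>0$.

Now map each cell $K$ affinely to the standard simplex. Multiply $a$ by $(\operatorname{diam}K)^{2m}/|K|$ and $b$ by $1/|K|$. The resulting coefficients are bounded, uniformly positive and equicontinuous, so they admit a finite $\epsilon$-net for each $\epsilon>0$.

A relative change of $O(\epsilon)$ in the coefficients changes the Ritz values and $\Lambda$ by factors $1+O(\epsilon)$. Also $W(st)\le s^dW(t)$ for $s\ge1$. The error on each cell is thus $o(p^d)$, uniformly in the cell and in $k$. Adding over the cells and using (3.4) on each proves the result. ∎

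We return to a fixed partition, and let $\Lambda=|\xi|$. Among simplices of given diameter the regular one has the largest volume. Hence (1.4) gives
$$
\kappa\le\frac{\sqrt3}{2\pi}\quad\text{for triangular meshes},\qquad\kappa\le\frac{2\sqrt2}{3\pi^2}\quad\text{for tetrahedral meshes}.\tag{5.1}
$$
The second bound is less than half of $\frac34(2/\pi)^3$. The next result shows that the errors beyond $\kappa$ set in very gradually.

**Proposition 5.2.** *Let $\Omega$ be a single simplex, with $q=1$ and $\Lambda=|\xi|$. If $n/D_p\to\kappa+\epsilon$, with $\epsilon>0$ small, then $\lambda_{n,p}/\lambda_n-1$ tends to a limit lying between two positive constant multiples of $\epsilon^{3d/2}$.*

*Proof.* For a unit vector $\omega$ put $a_l=\omega\cdot v_l$, and let $a_j$ and $a_{j'}$ be the largest and smallest of these numbers. With $s=\omega\cdot x-\frac12(a_j+a_{j'})$, formula (2.6) becomes
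$$
\sigma_x(\omega)^2=\tfrac14(a_j-a_{j'})^2-s^2-\sum_{l\ne j,j'}\beta_l(a_j-a_l)(a_l-a_{j'}).
$$
The maximum is $h^2/4$. It is attained only when $\omega$ is a direction $\omega_0$ of a longest edge and $x$ is the midpoint of that edge. For such a direction the other $a_l$ lie strictly between $a_{j'}$ and $a_j$.

Near each maximum point, therefore,
$$
h^2/4-\sigma_x(\omega)^2\asymp|\omega-\omega_0|^2+s^2+\sum_{l\ne j,j'}\beta_l.
$$
Using $s$ and these $\beta_l$ as coordinates for $x$, we see that $\{(x,\omega):\sigma_x(\omega)^2>h^2/4-\delta\}$ has measure comparable to $\delta^{3d/2-1}$. Integration in polar coordinates shows that $W$ is strictly increasing near $t_*$, and that
$$
wt^d-W(t)\asymp(t-t_*)^{3d/2}\qquad(t\downarrow t_*).
$$
Finally $k_n/p\to t'$ and $k_{n,p}/p\to t$, where $wt'^d=W(t)=(\kappa+\epsilon)\nu$. Thus $t'-t_*\asymp\epsilon$ and $t-t'\asymp\epsilon^{3d/2}$. ∎

**Remark 5.** In three dimensions the exponent is $9/2$. This suggests that the proportion observed with tolerance $1/p$ exceeds $\kappa$ by an amount of order $p^{-2/9}$, which would explain the figure in [13]. We do not prove this rate.

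For the cube with $\Lambda=|\xi|$, let $B_q$ be the unit ball of $\|\cdot\|_q$. Proposition 2.4(b) shows that $t_*$ is the inradius of $B_q$, and so
$$
t_*=\min\{1,d^{1/2-1/q}\},\qquad\kappa=\Big(\frac2\pi\Big)^d\frac{\omega_dt_*^d}{|B_q|}.\tag{5.2}
$$
For $d\ge2$, the value $(2/\pi)^d$ is thus attained by the Euclidean degree and by no other $q$.

For tensor products on the square, $\kappa=1/\pi$. The larger value $(2/\pi)^2$ in [21] is what results from matching eigenvalues by their one-dimensional mode numbers. In the ordered spectrum, accuracy is lost once a positive proportion of the modes is missing.

For $-(Au')'=\lambda\rho u$ on $(-1,1)$, with one cell, Proposition 2.4(b) likewise gives
$$
\kappa=\frac1\pi\int_{-1}^1\sqrt{\frac\rho A}\,dx\ \min_{|x|<1}\sqrt{\frac{A(x)}{\rho(x)(1-x^2)}}.
$$

### 5.1. Numerical values

The table lists values of (1.4) and (5.2) for a single cell. They apply to both the Laplacian and the biharmonic operator.

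| Domain | Degree | $\kappa$ | Percentage |
|---|---|---|---|
| interval | any | $2/\pi$ | 63.7 |
| disc | total | $1/2$ | 50.0 |
| square | Euclidean | $4/\pi^2$ | 40.5 |
| square | total or tensor | $1/\pi$ | 31.8 |
| equilateral triangle | total | $\sqrt3/(2\pi)$ | 27.6 |
| right isosceles triangle | total | $1/(2\pi)$ | 15.9 |
| ball in $\mathbb R^3$ | total | $4/(3\pi)$ | 42.4 |
| cube | Euclidean | $8/\pi^3$ | 25.8 |
| cube | tensor | $4/(3\pi^2)$ | 13.5 |
| regular tetrahedron | total | $2\sqrt2/(3\pi^2)$ | 9.55 |

## Appendix A. Evaluation of the frequency sets

We prove Proposition 2.4. The upper inclusions come from Bernstein's inequality, and the lower ones from the following criterion.

**Lemma A.1.** *Let $F_p\in\mathcal P_p$ be uniformly bounded on $K$. Suppose that, uniformly on $B(x,\ell)$,*
$$
F_p(y)=\sum_{l=1}^Ic_{l,p}\,e^{ip\xi^{(l)}\cdot(y-x)}+o(1),
$$
*where the vectors $\xi^{(l)}$ are fixed and distinct, and $c\le|c_{l,p}|\le C$. Then every $\xi^{(l)}$ belongs to $\mathcal C_x$.*

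*Proof.* By (2.4), the polynomials $f_p=\varpi_pF_p$ are bounded in $L^2(K)$. Since $p\ell\to\infty$, the Riemann–Lebesgue lemma gives $(f_p,e_{x,\xi^{(l)}})=c_{l,p}+o(1)$. Now apply Lemma 2.3. ∎

*Proof of (a).* For a unit vector $\omega$, choose $y_0$ so that $s(y)=2\omega\cdot(y-y_0)/h$ maps $K$ into $(-1,1)$. Since $p\ell^2\to0$, Lemma A.1 applies to $F_p=\cos(p\arccos s)$. It gives
$$
\pm(2/h)(1-s(x)^2)^{-1/2}\omega\in\mathcal C_x,
$$
and the first assertion follows by convexity.

Now let $K$ be convex, $q=1$ and $t>2/h$. Then $K$ contains a closed segment of length $h'>2/t$, with direction $\omega$, together with all its small translates. At their midpoints, Bernstein's inequality gives $|\xi\cdot\omega|\le2/h'<t$ for $\xi\in\mathcal C_x$. ∎

*Proof of (b).* Let $g$ satisfy (2.1), write $x_j=\cos\theta_j$, and let $q'$ be the exponent conjugate to $q$. For $v\in\mathbb R^d$, the function
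$$
\tau\mapsto g\big(\cos(\theta_1+\tau v_1),\dots,\cos(\theta_d+\tau v_d)\big)
$$
is bounded by $1$ on the real line and has exponential type at most $n\|v\|_{q'}$. Its derivative at $0$ is therefore at most $n\|v\|_{q'}$ in modulus. Duality gives one inclusion.

For the other, apply Lemma A.1 to $F_p=\prod_jT_{\lfloor ps_j\rfloor}(y_j)$, where $s_j>0$ and $\|s\|_q\le1$. Its local frequencies are the $2^d$ vectors $\big(\pm s_j(1-x_j^2)^{-1/2}\big)_j$. Taking the closure completes the proof. ∎

*Proof of (c).* The case $d=1$ follows from (b), so let $d\ge2$. Define vectors in $\mathbb R^{d+1}$ by
$$
\gamma_j=\sqrt{\beta_j(x)},\qquad\eta_j=\gamma_j\,\xi\cdot(v_j-x).
$$
Then $|\gamma|=1$, $\eta\perp\gamma$ and $|\eta|=\sigma_x(\xi)$. The map $\Phi(z)=\sum z_j^2v_j$ takes the unit sphere onto $\bar K$.

Suppose $\xi=n^{-1}\operatorname{Im}\nabla g(x)\ne0$, with $g$ as in (2.1). Then
$$
g\big(\Phi(\gamma\cos\tau+|\eta|^{-1}\eta\sin\tau)\big)
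$$
is a trigonometric polynomial of degree at most $2n$, bounded by $1$. Its derivative at $0$ is $2in|\eta|$, so Bernstein's inequality gives $\sigma_x(\xi)\le1$.

Conversely, let $\sigma_x(\xi)=1$. For $\varepsilon\in\{\pm1\}^{d+1}$ put
$$
Y_\varepsilon(y)=\sum_j\varepsilon_j(\gamma_j+i\eta_j)\sqrt{\beta_j(y)},\qquad F_p=\sum_\varepsilon Y_\varepsilon^{2p}.
$$
The sum $F_p$ is even in each $\sqrt{\beta_j}$, so $F_p\in\mathcal P_p$. Since $\gamma$ and $\eta$ are orthonormal, $|Y_\varepsilon|\le1$ on $K$.

Equality holds at $x$ only if $(\varepsilon_j\gamma_j)_j$ lies in the span of $\gamma$ and $\eta$. For $\varepsilon\ne\pm(1,\dots,1)$ this determines $\xi$ up to sign. We exclude these finitely many $\xi$, so that the corresponding terms of $F_p$ tend to zero uniformly near $x$.

For $\varepsilon=(1,\dots,1)$ we have $Y_\varepsilon(x)=1$ and $\nabla Y_\varepsilon(x)=\frac i2\xi$. Hence
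$$
F_p=2e^{ip\xi\cdot(y-x)}+o(1)\quad\text{on }B(x,\ell),
$$
and Lemma A.1 gives $\xi\in\mathcal C_x$. As $\mathcal C_x$ is closed and convex, it contains the whole ellipsoid. ∎
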